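\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{A short proof of the limit theorems for the detection of
multiple structural breaks in multivariate time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main results of Preu\ss, Puchstein and Dette on
the detection of structural breaks in the autocovariance function of a
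multivariate piecewise stationary process. These are the weak convergence of
their test process under the null hypothesis, its behaviour under the
alternative, and the consistent identification of the locations and components
of the breaks. The argument starts from the fact that a cumulated local
periodogram is the quadratic form of an orthogonal projection, and that moving
the window by $h$ observations changes this projection by at most $\sqrt{2h}$
in the Frobenius norm. This bound replaces the analysis of cumulants of all
orders, and only second moments of Fourier transforms remain to be calculated.
No additional assumptions are needed. We also obtain an explicit uniform rate
and correct the covariance kernel of the limiting process.
\end{abstract}

\section{Introduction}\label{sec1}

A time series observed over a long period often changes its dependence
structure, and a common model for this phenomenon consists of several
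stationary segments separated by unknown break points. The statistician then
wants to know whether breaks are present, where they are, and which components
of the series they affect. Changes in the spectral distribution have been
studied for a long time [see \cite{picard}, \cite{giraitis} or \cite{lavielle}
among others], and \cite{aue} treat changes in the covariance matrix of a
multivariate series. \cite{ppd} answer all three questions for the complete
autocovariance function by comparing cumulated periodograms on two adjacent
moving windows. More recently \cite{casini} and \cite{ng} have used comparisons
of local periodograms in locally stationary models.

The main theorem of \cite{ppd}, their Theorem 3.1, gives the weak limit of this
comparison as a process in time and frequency and shows that it stays away from
zero at a break. Their Theorem 3.2 is the counterpart for short windows, and
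their Theorem 4.1 is the resulting guarantee for the detection rule. The proofs
follow the method of \cite{dahlhaus}. Cumulants of every order are expanded
over indecomposable partitions, once for the finite dimensional distributions
and once for the increments in each of the two window regimes, and the bounds
are combined with covering integrals. A general theory of empirical spectral
processes is developed by \cite{dp06,dp09}. It is formulated for univariate
series and the pre-periodogram, which is a different statistic. We are not
aware of a published simplification of the original argument.

In this paper we prove the three theorems from three elementary facts. First, a
Gaussian quadratic form is controlled by the Frobenius norm of its matrix, and
it is nearly normal if the operator norm is small. Secondly, the relevant
matrices are projections, and those of two overlapping windows
\emph{coincide on the overlap}, so that their distance is bounded by counting
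rows. Thirdly, a single formula for the covariance of two local Fourier
transforms gives both the mean under the alternative and the covariance kernel
under the null hypothesis. The window regimes need no separate estimates. Apart
from textbook probability, the only result we quote is the standard criterion
for weak convergence in $\ell^\infty$.

The first fact is classical [see \cite{grenander}, \cite{hanson} or
\cite{laurent}], and \cite{dp06} already base their treatment of Gaussian
empirical spectral processes on an exponential inequality of this type. The
third is a version of the second order case of Theorem 4.3.2 in
\cite{brillinger}, and the chaining we use is Kolmogorov's. Our contribution is
the second observation and the reduction of the theorems to these three facts.
Sections \ref{sec2}--\ref{sec4} contain the model and the statements. The
theorems are derived in Section \ref{sec5} from three lemmas, which are proved
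in Section \ref{sec6}.

We emphasize that the covariance kernel printed in Theorem 3.1 of \cite{ppd} is
incorrect, already for univariate white noise. We prove the theorem with the
correct kernel and explain the difference in Remark \ref{remkernel}. All
references to that paper concern its arXiv version of September 2013. Its
bootstrap theorems and the pruning of the detected points (its Step III) are
not considered here.

\section{The piecewise stationary model}\label{sec2}

Let $0=b_0<b_1<\dots<b_{K+1}=1$, $K\ge0$, and consider the $\R^d$-valued
observations
\begin{equation}\label{model}
X_t=X_{t,T}=\sum_{l=0}^\infty\Psi_l(t/T)Z_{t-l},\qquad t=1,\dots,T,
\end{equation}
where the $Z_t$ are independent $\mathcal N(0,I_d)$ vectors and the functions
$\Psi_l:(0,1]\to\R^{d\times d}$ are constant on each interval $(b_j,b_{j+1}]$.
Thus the $j$th break occurs after time $\tau_j=\lfloor b_jT\rfloor$. We write
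$\|\cdot\|_\infty$ for the largest modulus of an entry of a matrix, put
$\Psi_l=0$ for $l<0$, and assume throughout that
\begin{equation}\label{summ}
\sum_{l=0}^\infty l\,\alpha_l<\infty,\qquad\text{where }
\alpha_l=\sup_u\|\Psi_l(u)\|_\infty .
\end{equation}
The local autocovariance and spectral density matrices are
\[
\Gamma(u,h)=\sum_l\Psi_{l+h}(u)\Psi_l(u)^\top,\qquad
f(u,\lambda)=\frac1{2\pi}\sum_{h\in\Z}\Gamma(u,h)e^{-i\lambda h}.
\]
We denote $f(u,\cdot)$ by $f_j$ if $u\in(b_j,b_{j+1}]$, and simply by $f$ if
$K=0$. By \eqref{model},
$\E X_{r+h}X_r^\top=\sum_l\Psi_{l+h}(\frac{r+h}T)\Psi_l(\frac rT)^\top$, which
equals $\Gamma(r/T,h)$ if $r$ and $r+h$ belong to the same segment. With
$g(h)=d\sum_l\alpha_{l+h}\alpha_l$ we therefore have
\begin{equation}\label{g}
\|\E X_{r+h}X_r^\top\|_\infty\le g(h),\qquad \|\Gamma(u,h)\|_\infty\le g(h),
\qquad\sum_{h\in\Z}(1+|h|)g(h)<\infty .
\end{equation}
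In particular each $f_j$ is Lipschitz continuous. The size of the $j$th break
is measured by
\[
\Delta_j(\omega)=\frac1{2\pi}\int_0^{\omega\pi}(f_j-f_{j-1})(\lambda)\,d\lambda,
\qquad \delta_{j,a,b}=\sup_{\omega\in[0,1]}|[\Delta_j(\omega)]_{a,b}| ,
\]
and the component $(a,b)$ has a break at $b_j$ if $\delta_{j,a,b}>0$. [The
matrix $D(b_j,\omega)$ of \cite{ppd} equals $2\pi\Delta_j(\omega)$ as soon as
the small constant $e$ in its definition is below the length of the shortest
segment.]

\section{Testing for breaks: the limit theorems}\label{sec3}

Let $N\le T/2$ be a positive even integer and $\lambda_k=2\pi k/N$. For
$0\le t\le T-N$ the Fourier transform and the periodogram on the window
$B_t=\{t+1,\dots,t+N\}$ are
\[
J_t(\lambda)=\frac1{\sqrt{2\pi N}}\sum_{s\in B_t}X_se^{-i\lambda s},\qquad
I_t(\lambda)=J_t(\lambda)J_t(\lambda)^* .
\]
For $(v,\omega)\in[0,1]^2$ put $t(v)=\min(\max(\lfloor vT\rfloor,N),T-N)$ and
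$m(\omega)=\lfloor\omega N/2\rfloor$. The statistics of \cite{ppd} are
\[
\hat D_T(v,\omega)=\frac1N\sum_{k=1}^{m(\omega)}
\big(I_{t(v)}(\lambda_k)-I_{t(v)-N}(\lambda_k)\big),\qquad
\hat D_T=\sup_{v,\omega}\|\hat D_T(v,\omega)\|_\infty .
\]
They are studied as $T\to\infty$ under one of the following conditions.
\begin{itemize}
\item[(1)] $N/T\to0$ and $T^\varepsilon/N\to0$ for some $\varepsilon>0$.
\item[(2)] $N/T\to1/c$ for some $c\in[2,\infty)$, and $c(b_{j+1}-b_j)\ge2$ for
$1\le j\le K-1$.
\end{itemize}
Note that (2) does not restrict the first and the last segment. For complex
random variables we use $\Cov(U,V)=\E(U-\E U)\overline{(V-\E V)}$. Finally, let
$\Lambda(x)=\max(1-|x|,0)$ and, for $x\ge0$,
\begin{equation}\label{kappa}
\kappa(x)=2\Lambda(x)-\Lambda(x-1)-\Lambda(x+1)=
\begin{cases}2-3x&\text{if }0\le x\le1,\\-(2-x)&\text{if }1\le x\le2,\\
0&\text{if }x\ge2.\end{cases}
\end{equation}

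\begin{theorem}\label{thm1}
Assume \eqref{summ} and condition {\rm(2)}.
\begin{itemize}
\item[a)] If $K=0$, then $\{\sqrt N\hat D_T(v,\omega)\}_{(v,\omega)\in[0,1]^2}$
converges weakly, with respect to the supremum norm, to a centered Gaussian
process $G$ with continuous paths and values in the Hermitian matrices. With
$a_c(v)=\min(\max(v,1/c),1-1/c)$ its covariance kernel is
\begin{multline}\label{kernel}
\Cov\big([G(v_1,\omega_1)]_{a_1,b_1},[G(v_2,\omega_2)]_{a_2,b_2}\big)\\
=\frac{\kappa(c|a_c(v_1)-a_c(v_2)|)}{2\pi}
\int_0^{\min(\omega_1,\omega_2)\pi}f_{a_1,a_2}(\lambda)f_{b_1,b_2}(-\lambda)\,d\lambda .
\end{multline}
\item[b)] If $K\ge1$, there is a constant $C_0>0$ such that
$\Prob(\sup_\omega|[\hat D_T(b_r,\omega)]_{a,b}|>C_0)\to1$ for all $(r,a,b)$
with $\delta_{r,a,b}>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{summ} and condition {\rm(1)}.
\begin{itemize}
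\item[a)] If $K=0$, then $\hat D_T=o_P(N^{-\gamma})$ for every
$\gamma\in(0,1/2)$.
\item[b)] If $K\ge1$, the conclusion of Theorem \ref{thm1}b) remains true.
\end{itemize}
\end{theorem}

\begin{rem}\label{remkernel}
Since $G$ is Hermitian, interchanging $a_2$ and $b_2$ in \eqref{kernel} gives
the second moment without complex conjugation, so \eqref{kernel} determines the
law of $G$. The kernel printed in \cite{ppd} has the factor $1/\pi$ instead of
$1/(2\pi)$ and the integrand
$f_{a_1,a_2}(\lambda)f_{b_1,b_2}(-\lambda)+f_{a_1,b_2}(\lambda)f_{b_1,a_2}(-\lambda)$.
It is thus twice the sum of these two second moments, and for $d=1$ it is four
times \eqref{kernel}. To see which is right, let $d=1$ and $X_t=Z_t$. The
variables $2\pi I_t(\lambda_k)$ are then independent, standard exponential for
$1\le k<N/2$ and $\chi_1^2$ for $k=N/2$, and the two windows are independent.
Hence $\sqrt N\hat D_T(v,1)$ has variance $(1+2/N)/(4\pi^2)$ and converges to
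$\mathcal N(0,1/(4\pi^2))$. This agrees with \eqref{kernel}, whereas the printed
formula gives the variance $1/\pi^2$. The bootstrap test of \cite{ppd} does not
use the explicit form of the kernel.
\end{rem}

\section{Detecting the locations and components of the breaks}\label{sec4}

For $\gamma\in(0,1/2)$ and thresholds $\varepsilon_{T,a,b}(v)$, the detection
rule marks the point $v$ in the component $(a,b)$ if
\begin{equation}\label{rule}
N^\gamma\sup_{\omega\in[0,1]}|[\hat D_T(v,\omega)]_{a,b}|>\varepsilon_{T,a,b}(v).
\end{equation}

\begin{theorem}\label{thm3}
Assume \eqref{summ} and one of the conditions {\rm(1)} and {\rm(2)}. Suppose
that $\varepsilon_{T,a,b}(v)=o(N^\gamma)$ for all $a,b,v$ and
$\liminf_T\inf_{a,b,v}\varepsilon_{T,a,b}(v)>0$. Then, with probability tending
to one, both of the following statements hold.
\begin{itemize}
\item[a)] If \eqref{rule} holds for a component $(a,b)$ and a point $v=t/T$,
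$t\in\{N,\dots,T-N\}$, then $|t-\tau_j|\le N$ for some $j$ with
$\delta_{j,a,b}>0$.
\item[b)] If $\delta_{j,a,b}>0$, then \eqref{rule} holds for the component
$(a,b)$ at $v=b_j$.
\end{itemize}
\end{theorem}

Apart from Theorem \ref{thm1}a), all of these assertions follow from one
inequality. It says that the statistic is uniformly close to a sum of
triangular peaks, one for each break.

\begin{prop}\label{prop}
Assume \eqref{summ} and let
\[
R_T=\sup_{v,\omega}\Big\|\hat D_T(v,\omega)-\sum_{j=1}^K
\Lambda\Big(\frac{t(v)-\tau_j}N\Big)\Delta_j(\omega)\Big\|_\infty .
\]
Then $\E R_T\le C\log T/\sqrt N$, where $C$ does not depend on $N$ or $T$.
\end{prop}

\begin{thebibliography}{99}\small
\bibitem[Aue et al.(2009)]{aue} Aue, A., H\"ormann, S., Horv\'ath, L. and
Reimherr, M. (2009). Break detection in the covariance structure of
multivariate time series models. \emph{Ann. Statist.} 37, 4046--4087.
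\bibitem[Brillinger(1981)]{brillinger} Brillinger, D. R. (1981). \emph{Time
Series: Data Analysis and Theory}. Holden-Day.
\bibitem[Casini and Perron(2021)]{casini} Casini, A. and Perron, P. (2021).
Change-point analysis of time series with evolutionary spectra.
arXiv:2106.02031.
\bibitem[Dahlhaus(1988)]{dahlhaus} Dahlhaus, R. (1988). Empirical spectral
processes and their applications to time series analysis. \emph{Stochastic
Process. Appl.} 30, 69--83.
\bibitem[Dahlhaus and Polonik(2006)]{dp06} Dahlhaus, R. and Polonik, W. (2006).
Nonparametric quasi-maximum likelihood estimation for Gaussian locally
stationary processes. \emph{Ann. Statist.} 34, 2790--2824.
\bibitem[Dahlhaus and Polonik(2009)]{dp09} Dahlhaus, R. and Polonik, W. (2009).
Empirical spectral processes for locally stationary time series.
\emph{Bernoulli} 15, 1--39.
\bibitem[Giraitis and Leipus(1990)]{giraitis} Giraitis, L. and Leipus, R.
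(1990). Functional CLT for nonparametric estimates of the spectrum and
change-point problem for a spectral function. \emph{Lithuanian Math. J.} 30,
302--322.
\bibitem[Grenander and Szeg\H{o}(1958)]{grenander} Grenander, U. and
Szeg\H{o}, G. (1958). \emph{Toeplitz Forms and Their Applications}. University
of California Press.
\bibitem[Hanson and Wright(1971)]{hanson} Hanson, D. L. and Wright, F. T.
(1971). A bound on tail probabilities for quadratic forms in independent random
variables. \emph{Ann. Math. Statist.} 42, 1079--1083.
\bibitem[Laurent and Massart(2000)]{laurent} Laurent, B. and Massart, P.
(2000). Adaptive estimation of a quadratic functional by model selection.
\emph{Ann. Statist.} 28, 1302--1338.
\bibitem[Lavielle and Lude\~na(2000)]{lavielle} Lavielle, M. and Lude\~na, C.
(2000). The multiple change-points problem for the spectral distribution.
\emph{Bernoulli} 6, 845--869.
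\bibitem[Ng et al.(2026)]{ng} Ng, W. L., Tang, X., Cheung, M. L., Gao, J., Yau,
C. Y. and Dette, H. (2026). Inference for multiple change-points in piecewise
locally stationary time series. arXiv:2601.07400.
\bibitem[Picard(1985)]{picard} Picard, D. (1985). Testing and estimating
change-points in time series. \emph{Adv. Appl. Probab.} 17, 841--867.
\bibitem[Preu\ss{} et al.(2013)]{ppd} Preu\ss, P., Puchstein, R. and Dette, H.
(2013). Detection of multiple structural breaks in multivariate time series.
arXiv:1309.1309. Journal version: \emph{J. Amer. Statist. Assoc.} 110 (2015),
654--668.
\bibitem[van der Vaart and Wellner(1996)]{vw} van der Vaart, A. W. and Wellner,
J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\end{thebibliography}

\section{Appendix I: proofs of the theorems}\label{sec5}

Below $C$ stands for constants which depend only on the model (and on $c$ in
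the proof of Theorem \ref{thm1}a). The Frobenius and operator norms are denoted
by $\|\cdot\|_F$ and $\|\cdot\|_\op$, and $\|\cdot\|_p$ is the $L^p$-norm of a
random variable. We stack the data into a vector $\mathbf X\in\R^{dT}$ and put
$Q(A)=\mathbf X^\top A\mathbf X-\E\,\mathbf X^\top A\mathbf X$. On the grid
$\G=\{0,\dots,T-N\}\times\{0,\dots,N/2\}$, equipped with the maximum norm
$|\cdot|$, we define
\[
Y_{a,b}(t,m)=\frac1{\sqrt N}\sum_{k=1}^m[I_t(\lambda_k)-\E I_t(\lambda_k)]_{a,b},
\]
so that
\begin{equation}\label{DY}
\sqrt N\,[\hat D_T(v,\omega)-\E\hat D_T(v,\omega)]_{a,b}
=Y_{a,b}(t(v),m(\omega))-Y_{a,b}(t(v)-N,m(\omega)).
\end{equation}
The three facts mentioned in the introduction are the following.

\begin{lemma}\label{lemQ}
{\rm a)} $\|Q(A)\|_p\le Cp\|A\|_F$ for every complex matrix $A$ and $p\ge1$.

{\rm b)} If $A_T$ is real, $\|A_T\|_\op\to0$ and $\Var Q(A_T)\to\sigma^2<\infty$,
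then $Q(A_T)$ converges in distribution to $\mathcal N(0,\sigma^2)$.
\end{lemma}

\begin{lemma}\label{lemP}
For each $(a,b)$ there are matrices $A_y$, $y\in\G$, such that
$Y_{a,b}(y)=Q(A_y)/(2\pi\sqrt N)$ and
\[
\|A_y\|_\op\le1,\qquad\|A_y\|_F\le\sqrt N,\qquad
\|A_y-A_{y'}\|_F\le3|y-y'|^{1/2}.
\]
\end{lemma}

\begin{lemma}\label{lemJ}
Uniformly in $0\le t,t'\le T-N$ and $\lambda,\mu\in\R$,
\[
\E J_t(\lambda)J_{t'}(\mu)^*=\frac1N\sum_{r\in B_t\cap B_{t'}}
f(r/T,\lambda)e^{-i(\lambda-\mu)r}+O(1/N).
\]
\end{lemma}

We will use twice that
\begin{equation}\label{max}
\big\|\max_{i\le M}|U_i|\big\|_p\le M^{1/p}\max_{i\le M}\|U_i\|_p ,
\end{equation}
which follows by bounding $\max_i|U_i|^p$ by $\sum_i|U_i|^p$.

\medskip\noindent\textbf{Proof of Proposition \ref{prop}.}
Lemmas \ref{lemQ} and \ref{lemP} give $\|Y_{a,b}(y)\|_p\le Cp$. As
$\#\G\le T^2$, inequality \eqref{max} with $p=\log T$ yields
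$\E\max_{a,b,y}|Y_{a,b}(y)|\le C\log T$. By \eqref{DY} it remains to calculate
the mean. We have $f(r/T,\cdot)=f_0+\sum_j1_{\{r>\tau_j\}}(f_j-f_{j-1})$, and
$B_t$ contains exactly $N\Lambda((t-\tau_j)/N)$ more points $r>\tau_j$ than
$B_{t-N}$. So Lemma \ref{lemJ} with $t'=t$, $\mu=\lambda$ gives
\[
\E I_t(\lambda)-\E I_{t-N}(\lambda)=\sum_{j=1}^K
\Lambda\Big(\frac{t-\tau_j}N\Big)(f_j-f_{j-1})(\lambda)+O(1/N).
\]
Since the $f_j$ are Lipschitz,
$N^{-1}\sum_{k=1}^{m(\omega)}(f_j-f_{j-1})(\lambda_k)=\Delta_j(\omega)+O(1/N)$
uniformly in $\omega$, and the assertion follows. \hfill$\Box$

\medskip\noindent\textbf{Proof of Theorems \ref{thm1}b), \ref{thm2} and
\ref{thm3}.}
Under (1) or (2) we have $\log T=O(\log N)$, and so $R_T=o_P(N^{-\gamma})$ for
every $\gamma<1/2$. If $K=0$, then $\hat D_T=R_T$, which proves Theorem
\ref{thm2}a). If $v=t/T$ with $N\le t\le T-N$, and $|t-\tau_j|>N$ for all $j$
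with $\delta_{j,a,b}>0$, then the $(a,b)$ entry of the sum in Proposition
\ref{prop} vanishes. The left side of \eqref{rule} is therefore at most
$N^\gamma R_T=o_P(1)$, simultaneously for all such $(t,a,b)$. This proves
Theorem \ref{thm3}a).

Now let $K\ge1$, $\beta=\min(b_1,1-b_K)$, and let $T$ be large. Both $\tau_r$
and $T-\tau_r$ are at least $\beta T/2\ge\beta N$, whence
$|t(b_r)-\tau_r|\le(1-\beta)N$. For $j\ne r$ either condition gives
$|\tau_j-\tau_r|\ge(2-\beta)N$, whence $|t(b_r)-\tau_j|\ge N$. At $v=b_r$ the
$r$th term of the sum thus has weight at least $\beta$ and all other terms
vanish, so that
\[
\sup_\omega|[\hat D_T(b_r,\omega)]_{a,b}|\ge\beta\delta_{r,a,b}-R_T .
\]
This proves Theorems \ref{thm1}b) and \ref{thm2}b), with any $C_0>0$ smaller
than all positive numbers $\beta\delta_{r,a,b}$. It also proves Theorem
\ref{thm3}b), because $N^{-\gamma}\varepsilon_{T,a,b}(b_r)\to0$. \hfill$\Box$

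\medskip\noindent\textbf{Proof of Theorem \ref{thm1}a).}
By stationarity $\E\hat D_T(v,\omega)=0$, so the process in question is
\eqref{DY}. Bounded processes $\xi_T$ on $[0,1]^2$ converge weakly to a process
with continuous paths if their finite dimensional distributions converge and
\begin{equation}\label{equi}
\lim_{\delta\to0}\limsup_{T\to\infty}
\Prob\Big(\sup_{|x-x'|\le\delta}|\xi_T(x)-\xi_T(x')|>\eta\Big)=0
\qquad\text{for all }\eta>0
\end{equation}
[see Theorems 1.5.4, 1.5.7 and Addendum 1.5.8 in \cite{vw}]. For matrix valued
processes \eqref{equi} may be checked entry by entry.

\smallskip\noindent\emph{Step 1 (equicontinuity).}
Write $Y=Y_{a,b}$. Lemmas \ref{lemQ} and \ref{lemP} give
\[
\|Y(y)-Y(y')\|_6\le C(|y-y'|/N)^{1/2}.
\]
For $1\le2^i\le N$ let $\G_i=\G\cap(2^i\Z)^2$, and let $M_i$ be the maximum of
$|Y(z)-Y(z')|$ over $z,z'\in\G_i$ with $|z-z'|\le2^i$. Since $T\le CN$, there
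are at most $C(N/2^i)^2$ such pairs, and \eqref{max} yields
$\|M_i\|_6\le C(2^i/N)^{1/6}$. Let $y_i\in\G_i$ be obtained by rounding the
coordinates of $y$ down to multiples of $2^i$. Then $y_0=y$ and
$|Y(y_i)-Y(y_{i+1})|\le M_i$, while $|y-y'|\le2^n$ implies $|y_n-y_n'|\le2^n$.
Consequently, for $2^n\le N$,
\[
\Big\|\max_{|y-y'|\le2^n}|Y(y)-Y(y')|\Big\|_6\le2\sum_{i=0}^n\|M_i\|_6
\le C(2^n/N)^{1/6}.
\]
If $(v,\omega)$ moves by at most $\delta$, the grid points in \eqref{DY} move by
at most $\delta T+1$. Take the smallest $n$ with $2^n\ge\delta T+1$. For small
$\delta$ and large $T$ we have $2^n\le N$ and the bound is at most
$C\delta^{1/6}$, which proves \eqref{equi}.

\smallskip\noindent\emph{Step 2 (covariances).}
Let $(t_1-t_2)/N\to x$ and $m_i=m(\omega_i)$. We claim that
\begin{equation}\label{covY}
\Cov\big(Y_{a_1,b_1}(t_1,m_1),Y_{a_2,b_2}(t_2,m_2)\big)\to
\frac{\Lambda(x)}{2\pi}\int_0^{\min(\omega_1,\omega_2)\pi}
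f_{a_1,a_2}(\lambda)\overline{f_{b_1,b_2}(\lambda)}\,d\lambda .
\end{equation}
Put $W(\ell)=N^{-1}\sum_{r\in B_{t_1}\cap B_{t_2}}e^{-i\lambda_\ell r}$ for
$\ell\in\Z$. Parseval's identity and the formula for a geometric sum give
\begin{equation}\label{W}
\sum_{\ell\bmod N}|W(\ell)|^2=\frac{\#(B_{t_1}\cap B_{t_2})}N
=\Lambda\Big(\frac{t_1-t_2}N\Big)\le1,\qquad
|W(\ell)|\le\frac1{N|\sin(\pi\ell/N)|}.
\end{equation}
By Lemma \ref{lemJ},
$H(k,j):=\E J_{t_1}(\lambda_k)J_{t_2}(\lambda_j)^*=f(\lambda_k)W(k-j)+O(1/N)$.
As $J_t(-\lambda)=\overline{J_t(\lambda)}$, the formula for Gaussian fourth
moments shows that the covariance in \eqref{covY} equals
\begin{align*}
&\frac1N\sum_{k=1}^{m_1}\sum_{j=1}^{m_2}
\Big((H_{a_1,a_2}\overline{H_{b_1,b_2}})(k,j)
+(H_{a_1,b_2}\overline{H_{b_1,a_2}})(k,-j)\Big)\\
&\quad=\frac1N\sum_{k=1}^{m_1}\Big((f_{a_1,a_2}\overline{f_{b_1,b_2}})(\lambda_k)S^-(k)
+(f_{a_1,b_2}\overline{f_{b_1,a_2}})(\lambda_k)S^+(k)\Big)+O(N^{-1/2}),
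\end{align*}
where $S^\pm(k)=\sum_{j=1}^{m_2}|W(k\pm j)|^2\le1$. For the remainder we used
$\sum_{j=1}^{m_2}|W(k\pm j)|\le\sqrt N$, which follows from the Cauchy--Schwarz
inequality.

Fix $\lambda\in(0,\pi)$, $\lambda\neq\omega_2\pi$, and let
$k=\lceil\lambda N/(2\pi)\rceil$. By \eqref{W}, for any $\eta>0$ the residues at
distance at least $\eta N$ from $N\Z$ contribute only $O(1/N)$ to
$\sum|W(\ell)|^2$. For small $\eta$ and large $T$, all numbers $k+j$,
$1\le j\le m_2$, are at such a distance. The same holds for the numbers $k-j$ if
$\lambda>\omega_2\pi$, whereas for $\lambda<\omega_2\pi$ they include all
integers in $[-\eta N,\eta N]$. Hence
\[
S^+(k)\to0,\qquad S^-(k)\to\Lambda(x)1_{\{\lambda<\omega_2\pi\}}.
\]
Writing $N^{-1}\sum_{k=1}^{m_1}$ as $(2\pi)^{-1}\int_0^{2\pi m_1/N}d\lambda$
with this choice of $k$, we obtain \eqref{covY} by dominated convergence. Now
$t(v)/N\to c\,a_c(v)$ and $\overline{f(\lambda)}=f(-\lambda)$. Applying
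\eqref{covY} to the four pairs of windows arising from \eqref{DY} and using
\eqref{kappa}, we see that the covariances of $\sqrt N\hat D_T(v,\omega)$
converge to \eqref{kernel}.

\smallskip\noindent\emph{Step 3 (normality).}
Consider a real linear combination of real and imaginary parts of entries of
$\sqrt N\hat D_T(v,\omega)$ at finitely many points. The matrices
$\hat D_T(v,\omega)$ are Hermitian, so the conjugate of an entry is again an
entry, and by Step 2 the variance of the combination converges to the value
prescribed by \eqref{kernel}. By Lemma \ref{lemP} the combination equals
$Q(A_T)$ with $\|A_T\|_\op=O(N^{-1/2})$, and $A_T$ can be taken real because
taking entrywise real or imaginary parts does not increase the operator norm.
Lemma \ref{lemQ}b) and the Cram\'er--Wold device complete the proof.
\hfill$\Box$

\section{Appendix II: proofs of the lemmas}\label{sec6}

\subsection{Proof of Lemma \ref{lemQ}}
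The covariance matrix $\Sigma$ of $\mathbf X$ is symmetric, and by \eqref{g} its
absolute row sums are at most $d\sum_hg(h)$. Hence $\|\Sigma\|_\op\le C$.
Treating real and imaginary parts separately, we may assume that $A$ is real.
Then $Q=Q(A)$ is distributed as $\sum_i\mu_i(\zeta_i^2-1)$, where the $\zeta_i$
are independent standard normal and the $\mu_i$ are the eigenvalues of
$\frac12\Sigma^{1/2}(A+A^\top)\Sigma^{1/2}$. In particular
\[
s^2:=\sum_i\mu_i^2=\tfrac12\Var Q\le C\|A\|_F^2,\qquad
\mu:=\max_i|\mu_i|\le\min(s,C\|A\|_\op).
\]
For $|x|\le1/4$ the function $\log\E e^{x(\zeta_1^2-1)}=-x-\frac12\log(1-2x)$
differs from $x^2$ by at most $3|x|^3$. Therefore
\[
\big|\log\E e^{\theta Q}-\theta^2s^2\big|\le3|\theta|^3\mu s^2
\qquad\text{if }|\theta|\mu\le1/4 .
\]
In the situation of b) the moment generating function thus converges to
$e^{\theta^2\sigma^2/2}$ for every real $\theta$, which proves b). For a) we may
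assume $s>0$ and take $\theta=\pm1/(4s)$. This gives
$\E e^{|Q|/(4s)}\le2e^{1/16+3/64}<3$, and $x^p\le p^pe^x$ for $x\ge0$ yields
$\|Q\|_p\le12ps$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lemP}}
The vectors $(N^{-1/2}e^{-i\lambda_ks}1_{B_t}(s))_{s=1}^T$, $1\le k\le N/2$, are
orthonormal. The orthogonal projection $P_{t,m}$ onto the span of the first $m$
of them has the entries
\begin{equation}\label{P}
P_{t,m}(s,r)=1_{\{s,r\in B_t\}}\frac1N\sum_{k=1}^me^{-i\lambda_k(s-r)},
\end{equation}
and $2\pi\sum_{k=1}^m[I_t(\lambda_k)]_{a,b}=\sum_{s,r}P_{t,m}(s,r)[X_s]_a[X_r]_b$.
So we let $A_{(t,m)}$ be the matrix with $P_{t,m}$ in the block $(a,b)$ and
zeros elsewhere. The first two bounds hold because $P_{t,m}$ is a projection of
rank $m$. For the same reason $\|P_{t,m}-P_{t,m'}\|_F^2=|m-m'|$.

By \eqref{P} the matrices $P_{t,m}$ and $P_{t',m}$ agree on
$(B_t\cap B_{t'})^2$. The other nonzero entries of each of them lie in at most
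$|t-t'|$ rows and $|t-t'|$ columns. The squared length of a row or column of an
orthogonal projection equals its diagonal entry, which is here at most
$m/N\le1/2$. Hence
\[
\|P_{t,m}-P_{t',m}\|_F^2\le2|t-t'|,
\]
and the triangle inequality gives the third bound. \hfill$\Box$

\subsection{Proof of Lemma \ref{lemJ}}
Multiplied by $2\pi N$, the left side and the main term on the right side are
\[
\sum_{h\in\Z}e^{-i\lambda h}\sum_{r\in B_{t'}}e^{-i(\lambda-\mu)r}\,
1_{B_t}(r+h)\,\E X_{r+h}X_r^\top
\]
and
\[
\sum_{h\in\Z}e^{-i\lambda h}\sum_{r\in B_{t'}}e^{-i(\lambda-\mu)r}\,
1_{B_t}(r)\,\Gamma(r/T,h),
\]
respectively. The terms with index $(h,r)$ coincide unless one of the $K+2$
points $t,t+N,\tau_1,\dots,\tau_K$ separates $r$ from $r+h$, in the sense that
exactly one of these two numbers exceeds it. For given $h$ this happens for at
most $(K+2)|h|$ values of $r$. By \eqref{g} the two sums therefore differ by at
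most $2(K+2)\sum_h|h|g(h)<\infty$ in the norm $\|\cdot\|_\infty$. \hfill$\Box$

\end{document}
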